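\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\sech}{sech}

\title[Endpoints of Teichm\"uller rays]{Endpoints of Teichm\"uller rays in Thurston's boundary of the Universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hakobyan and \v Sari\'c proved that every Teichm\"uller ray in the universal Teichm\"uller space $T(\DD)$ has a weak* limit in Thurston's boundary. We determine which boundary points are such limits. A measured lamination $\mu$ is the endpoint of a Teichm\"uller ray if and only if the kernel $\log\coth(\dist(g,g')/2)$ on pairs of leaves defines a bounded operator on $L^2(\mu)$. In this case $\mu$ is reached from an open and dense set of basepoints. It is reached from every basepoint if and only if the operator is compact.

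Boundedness of the same operator also characterizes the boundary points which an arbitrary geodesic ray can approach with its Liouville currents growing linearly in the dilatation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the unit disk with its hyperbolic metric and let $T(\DD)$ be the {\it universal} Teichm\"uller space of normalized quasisymmetric homeomorphisms of $S^1$. Pulling back the Liouville measure $\LL$ embeds $T(\DD)$ in the space of geodesic currents. The resulting Thurston boundary is the space $PML_{bdd}(\DD)$ of projective bounded measured laminations (cf. \cite{Bon}, \cite{BS}). An integrable holomorphic quadratic differential $\vp\neq0$ defines a {\it Teichm\"uller ray} $T_\eps$, $0<\eps\le1$, along which vertical lengths are multiplied by $\eps$. Hakobyan and \v Sari\'c \cite{HS2} proved that $T_\eps$ converges, as $\eps\to0$, to the projective class of the {\it modulus measure}
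$$
\mu_\vp=\frac{dx}{l(x)}.
$$
Here $dx$ is the transverse measure of the vertical foliation and $l(x)$ is the length of the trajectory through $x$. They also proved that distinct Teichm\"uller rays from one basepoint have distinct endpoints. We solve the inverse problem of finding the points of $PML_{bdd}(\DD)$ which are endpoints.

\vskip .2 cm

For a closed surface, a uniquely ergodic lamination is the endpoint of a Teichm\"uller ray from every basepoint (cf. \cite{HM}, \cite{Mas}). The ray is found by prescribing the transverse measure $dx$. This measure can also be prescribed on the disk and on infinite Riemann surfaces (cf. \cite{Str2}, \cite{Sa}, and \cite{SS} for pairs of foliations). However, this does not prescribe the endpoint in $T(\DD)$, because the lengths $l(x)$ are unknown. Prescribing $[\mu_\vp]$ is instead a continuous version of Strebel's moduli problem, which asks for a differential whose cylinders have given ratios of moduli (cf. \cite[\S21]{Str}). Walsh \cite{Wa} solved the analogous problem for arbitrary foliations of a surface of finite type. In that setting there are finitely many moduli, and a solution exists at every basepoint.

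The {\it visual sphere} of $T(\DD)$ is the set of all geodesic rays from the identity, and it contains rays which are not Teichm\"uller rays. We parametrize a geodesic ray $h_\eps$, $0<\eps\le1$, so that $K(h_\eps\circ h_1^{-1})=1/\eps$, where $K$ is the extremal dilatation. The ray converges to $[\mu]$ {\it at the rate} $1/\eps$ if $\eps h_\eps^*(\LL)$ tends to a non-zero multiple of $\mu$. Hakobyan and \v Sari\'c \cite{HS3} computed the limits of non-Teichm\"uller rays defined by a strip and by Strebel's chimney. One of these rays converges at the rate $1/\eps$, and the others converge more slowly to atomic laminations. Dong and Hakobyan \cite{DH} found rays with no limit. We also determine all limits attained at the rate $1/\eps$.

\vskip .2 cm

We say that $[\mu]$ is {\it visible} from $h\in T(\DD)$ if some Teichm\"uller ray starting at $h$ converges to $[\mu]$. As in \cite{HS2}, \cite{HS3}, all limits are in the weak* topology. Teichm\"uller rays need not converge in the uniform weak* topology (cf. \cite{HS2}).

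The Green function of $\DD$ is $\log\coth(\dist(z,w)/2)$, where $\dist$ is the hyperbolic distance. Replacing points by leaves, we define the {\it Green operator} of a measured lamination $\mu$ by
$$
\GG_\mu v(g)=\int\log\coth\frac{\dist(g,g')}{2}\,v(g')\,d\mu(g').
$$
The kernel is $+\infty$ when $g$ and $g'$ share an endpoint. We prove (cf. \S\ref{sec:proofs})

\vskip .2 cm

\noindent {\bf Theorem 1.} {\it For $[\mu]\in PML_{bdd}(\DD)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\GG_\mu$ is bounded on $L^2(\mu)$.
\item[(b)] $[\mu]$ is visible from some point of $T(\DD)$.
\item[(c)] $[\mu]$ is visible from all points of an open and dense subset of $T(\DD)$.
\item[(d)] From every point of $T(\DD)$ there is a geodesic ray converging to $[\mu]$ at the rate $1/\eps$.
\item[(e)] There are $h_j\in T(\DD)$ with $K(h_j)\to\infty$ such that $h_j^*(\LL)/K(h_j)$ converges to a non-zero multiple of $\mu$.
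\end{itemize}}

\vskip .2 cm

\noindent {\bf Remark 1.} If all leaves of $\mu$ meet a compact set, then (a) says that the distribution of their endpoints is dominated by logarithmic capacity. The lift of a measured lamination on a closed surface never satisfies (a). Both facts are proved in \S\ref{sec:examples}.

\vskip .2 cm

Next we decide when the moduli problem is solvable at every basepoint (cf. Theorems \ref{thm:green} and \ref{thm:base}).

\vskip .2 cm

\noindent {\bf Theorem 2.} {\it A point $[\mu]\in PML_{bdd}(\DD)$ is visible from every point of $T(\DD)$ if and only if $\GG_\mu$ is compact on $L^2(\mu)$.}

\vskip .2 cm

\noindent {\bf Remark 2.} The vertical lamination of the strip in \cite{HS3} has a Green operator which is bounded but not compact. Thus the set of visible points depends on the basepoint.

\vskip .2 cm

At a fixed basepoint the answer is given by an extremal problem. For a conformal metric $\rho$, let $\ell_\rho(g)$ be the $\rho$-distance between the endpoints of $g$. Let $\La(\mu)$ be the supremum of $\int\ell_\rho^2\,d\mu$ over all metrics of unit area (cf. Definition \ref{def:La}).

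\vskip .2 cm

\noindent {\bf Theorem 3.} {\it
\begin{itemize}
\item[(a)] A measured lamination $\mu$ equals $\mu_\vp$ for some integrable $\vp\neq0$ if and only if $\La(\mu)=1$ and the supremum is attained.
\item[(b)] For every ray $h_\eps$ in the visual sphere, $\eps h_\eps^*(\LL)\to\pi\mu$ for a measured lamination $\mu$, possibly zero, with $\La(\mu)\le1$. Every measured lamination with $\La(\mu)=1$ arises in this way.
\end{itemize}}

\vskip .2 cm

\noindent {\bf Remark 3.} Several ideas in the proofs are adapted from other settings. The constant $\La$ is a continuous form of the extremal problem behind Strebel's theorem, and it resembles the stretch factors of D. Thurston \cite{Th}. Our existence and density arguments are modeled on Strebel's frame mapping criterion and on Lakic's density theorem for Strebel points (cf. \cite{GL}). Theorem 2 is an analogue of James's theorem on attained suprema \cite{Ja}, and Lemma \ref{lem:far} is a concentration-compactness estimate in the sense of Lions \cite{Li}. The rectangles in Lemma \ref{lem:rate} are a simple case of Kahn's canonical arc diagrams \cite{Ka}. For square-summability criteria for the measure $dx$, see \v Sari\'c \cite{Sa}.

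\section{Geodesic currents and the modulus measure}

Elements of $T(\DD)$, and quasiconformal self-maps of $\DD$, are normalized to fix $1,i,-1$. We write $K(h)$ for the least dilatation of a quasiconformal extension of $h$. The Teichm\"uller metric $d_T(h_1,h_2)=\frac12\log K(h_1\circ h_2^{-1})$ is complete. We put $\DD_r=\{|z|<r\}$.

We use the space $G(\DD)$ of unoriented geodesics. A {\it measured lamination} is a locally finite Borel measure on $G(\DD)$ whose support consists of pairwise disjoint geodesics, called leaves. A {\it fan} is the set of all geodesics with a given endpoint. For $a,b,c,d\in S^1$ in counterclockwise order, the {\it box} $B=[a,b]\times[c,d]$ is the set of geodesics joining the two arcs. Its modulus $\m B$ is the modulus of the family of curves in $\DD$ which join these arcs. The box $B^\perp=[b,c]\times[d,a]$ satisfies $\m B\cdot\m B^\perp=1$.

Let $s$ be the distance between the geodesics $(a,b)$ and $(c,d)$, and let $s'$ be the distance between $(b,c)$ and $(d,a)$. The Liouville measure is given by
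\begin{equation}\label{eq:L}
\LL(B)=\log\frac{|a-c||b-d|}{|a-d||b-c|}=2\log\coth\frac s2=2\log\cosh\frac{s'}2 .
\end{equation}
By the asymptotics of the modulus (cf. \cite[\S3]{HS3}), there is a universal $C$ such that
\begin{equation}\label{eq:modL}
|\m B-\LL(B)/\pi|\le C .
\end{equation}

A path $h_\eps$ converges to $[\mu]$ if positive multiples of $h_\eps^*(\LL)$ converge weak* to $\mu\neq0$. Right translation by $h$ is an isometry of $T(\DD)$, and the Teichm\"uller rays from $h$ are the paths $T_\eps\circ h$. Therefore $[\mu]$ is visible from $h$ if and only if $[h_*\mu]$ is visible from $id$.

Let $\vp\ne0$ be holomorphic on $\DD$ with $\|\vp\|_1=\int_\DD|\vp|<\infty$, and let $x+iy$ denote a natural parameter of $\vp$. All but countably many vertical trajectories are cross-cuts with two distinct endpoints. A vertical and a horizontal trajectory meet at most once (cf. \cite{Str}). The measure $\mu_\vp$ is the image of $dx/l(x)$ under the map which sends a vertical trajectory to the geodesic with the same endpoints. Since the area is finite, $l(x)<\infty$ almost everywhere.

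\begin{theorem}[Hakobyan--\v Sari\'c \cite{HS2}]\label{thm:HS}
The measure $\mu_\vp$ is a bounded measured lamination which vanishes on fans, and $[\mu_\vp]$ determines $\vp$ up to a positive factor. For every box $B$,
$$
\lim_{\eps\to0}\eps\m T_\eps(B)=\mu_\vp(B).
$$
\end{theorem}

Thus $\eps T_\eps^*(\LL)\to\pi\mu_\vp$. By quasi-invariance of the modulus, $\eps\m T_\eps(B)$ does not increase as $\eps$ decreases. Hence
\begin{equation}\label{eq:mono}
\eps\m T_\eps(B)\ge\mu_\vp(B)\qquad(0<\eps\le1).
\end{equation}

\section{The extremal problem for a measured lamination}

\subsection{The constants $\La$ and $H$}

A {\it metric} is a Borel function $\rho:\DD\to[0,\infty]$ with finite area $\|\rho\|_2^2=\int_\DD\rho^2$. For disjoint open arcs $I,J\subset S^1$, let $d_\rho(I,J)$ be the infimum of $\int_\gamma\rho|dz|$ over locally rectifiable curves $\gamma$ in $\DD$ joining $I$ to $J$. For a geodesic $g$ with endpoints $a,b$ put
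$$
\ell_\rho(g)=\sup\{d_\rho(I,J): a\in I,\ b\in J\}.
$$
This function of $g$ is lower semicontinuous, and it is at most the $\rho$-length of any curve from $a$ to $b$. We write $\|\cdot\|_\mu$ and $\langle\cdot,\cdot\rangle_\mu$ for the norm and the inner product of $L^2(\mu)$.

\begin{definition}\label{def:La}
A sequence of metrics is {\it degenerating} if it tends to $0$ in $L^2(\DD_r)$ for each $r<1$. For a measured lamination $\mu$ put
$$
\La(\mu)=\sup_{\|\rho\|_2\le1}\|\ell_\rho\|_\mu^2,\qquad H(\mu)=\sup\,\limsup_{j\to\infty}\|\ell_{\rho_j}\|_\mu^2,
$$
where the second supremum is over degenerating sequences with $\|\rho_j\|_2\le1$.
\end{definition}

Clearly $H\le\La$. Write $|g|=|a-b|$. The metric $\rho\equiv1$ gives
\begin{equation}\label{eq:size}
\int|g|^2d\mu(g)\le\pi\La(\mu),
\end{equation}
so $\La(\mu)>0$ when $\mu\ne0$.

Two vertical trajectories of an integrable $\vp$ cannot have the same pair of endpoints, since the trajectories between them would give an atom of $\mu_\vp$. So for $\mu_\vp$-almost every $g$ we may define $V_\vp\rho(g)$ as the $\rho$-length of the trajectory homotopic to $g$. For a Borel function $w\ge0$ on $G(\DD)$, let $\hat w$ be the corresponding function on $\DD$ which is constant on trajectories. The Cauchy--Schwarz inequality on each trajectory gives the length-area estimate
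\begin{equation}\label{eq:LA}
\int w\,\ell_\rho^2\,d\mu_\vp\le\int w\,(V_\vp\rho)^2d\mu_\vp\le\int_\DD\hat w\rho^2 .
\end{equation}
In particular $V_\vp$ is a linear operator of norm at most $1$ from $L^2(\DD)$ to $L^2(\mu_\vp)$.

\begin{lemma}\label{lem:one}
We have $\La(\mu_\vp)=1$, and the supremum is attained by a multiple of $|\vp|^{1/2}$.
\end{lemma}

\begin{proof}
By (\ref{eq:LA}), $\La(\mu_\vp)\le1$. Since $\int l^2d\mu_\vp=\|\vp\|_1$, it suffices to show that $\ell_{|\vp|^{1/2}}(g)$ is at least the length of the vertical cross-cut $\gamma$ homotopic to $g$.

Let $a,b$ be the endpoints of $\gamma$. As $\mu_{-\vp}$ vanishes on fans, the horizontal trajectory through almost every point of $\gamma$ is a cross-cut with no endpoint in $\{a,b\}$. It crosses $\gamma$ once, so it separates $I\ni a$ from $J\ni b$ when these arcs are small. A curve from $I$ to $J$ meets all the horizontal trajectories which separate $I$ from $J$. Projection to $\gamma$ along horizontal trajectories does not increase $\vp$-length. So the length of the curve is at least the measure of the corresponding subset of $\gamma$. This measure increases to the length of $\gamma$ as $I$ and $J$ shrink.
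\end{proof}

\subsection{The polygon differentials}

Fix $\mu\neq0$. Only countably many fans have positive measure. We can therefore choose nested partitions $P_n$ of $S^1$ into $2^n$ equal open arcs, called sides, such that the fans at the vertices are $\mu$-null. A {\it class} of $P_n$ is a pair $\al=\{I,J\}$ of sides with disjoint closures. Put $B_\al=I\times J$ and $m_\al=\mu(B_\al)$. Let $\ell_{\rho,n}$ equal $d_\rho(I,J)$ on each $B_\al$ and $0$ elsewhere. Then $\ell_{\rho,n}$ increases to $\ell_\rho$ almost everywhere. Up to the fans at the vertices, every open subset of $G(\DD)$ is a disjoint union of boxes $B_\al$. Hence a locally finite measure which dominates $\mu$ on these boxes dominates $\mu$.

A {\it polygon differential} for $P_n$ is an integrable holomorphic $\psi$ with the following two properties.
\begin{itemize}
\item Up to finitely many trajectories and zeros, $\DD$ is a disjoint union of Euclidean rectangles for $\psi$, indexed by some classes $\al$ with $m_\al>0$. The rectangle of $\al$ has width $w_\al$ and height $l_\al$, and its vertical segments join the two sides of $\al$.
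\item Every curve joining the two sides of such an $\al$ satisfies $\int|dy|\ge l_\al$.
\end{itemize}
Let $l_\psi$ equal $l_\al$ on these $B_\al$ and $0$ elsewhere. Then $l_\psi\le\ell_{|\psi|^{1/2},n}$ and $\mu_\psi(B_\al)=w_\al/l_\al$.

\begin{theorem}[cf. {\cite[\S21, \S24]{Str}}]\label{thm:polygon}
Take a non-empty set of classes of $P_n$ with $m_\al>0$. There is a polygon differential with any prescribed positive widths $w_\al$ in these classes. There is also one for which the moduli $w_\al/l_\al$ are proportional to any prescribed positive numbers.
\end{theorem}

These are the classical existence theorems for cylinders with given heights, and with given ratios of moduli, on the sphere punctured at the vertices. They apply because the classes do not cross, so their doubles are disjoint, non-peripheral and non-homotopic simple closed curves. By uniqueness the solutions are symmetric in $S^1$, which cuts each cylinder into two rectangles. The second property holds because a closed vertical trajectory minimizes $\int|dy|$ in its free homotopy class.

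We use Theorem \ref{thm:polygon} in two ways. First, for large $n$ there are a number $\La_n>0$ and a polygon differential $\vp_n$ with $\|\vp_n\|_1=1$ and $w_\al/l_\al=m_\al/\La_n$ whenever $m_\al>0$. Then $\|l_{\vp_n}\|_\mu^2=\La_n$, while the length-area estimate in the rectangles gives $\|\ell_{\rho,n}\|_\mu^2\le\La_n\|\rho\|_2^2$ for every $\rho$. Therefore
\begin{equation}\label{eq:phin}
\|l_{\vp_n}\|_\mu^2=\La_n\nearrow\La(\mu),\qquad \mu_{\vp_n}(B_\al)=\mu(B_\al)/\La_n .
\end{equation}
The last equality holds for all classes of all $P_k$ with $k\le n$.

Second, for $0\le v\in L^2(\mu)$ let $\psi=\psi[v,n]$ be the polygon differential for $P_n$ with widths $w_\al=\int_{B_\al}v\,d\mu$. Classes of width zero are omitted, and $\psi=0$ if none is left. Integration over the rectangles gives, for every metric $\rho$,
\begin{equation}\label{eq:psi}
\|\psi\|_1=\langle v,l_\psi\rangle_\mu,\qquad \langle v,\ell_{\rho,n}\rangle_\mu\le\int_\DD\rho|\psi|^{1/2}.
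\end{equation}
The definition of $\La$ and the first of these relations give
\begin{equation}\label{eq:psi2}
\|l_\psi\|_\mu^2\le\La(\mu)\|\psi\|_1,\qquad\|\psi\|_1\le\La(\mu)\|v\|_\mu^2 .
\end{equation}

We say that a quasiconformal map {\it stretches $\psi$ by $K$} on a set $Y$ if its Beltrami coefficient on $Y$ is $-\frac{K-1}{K+1}\frac{|\psi|}{\psi}$. This is the coefficient of $x+iy\mapsto x+iKy$.

\begin{lemma}\label{lem:transplant}
Let $f:\DD\to\DD$ be quasiconformal with pointwise dilatation $K_f$, and let $\eta>0$.
\begin{itemize}
\item[(a)] For each metric $\rho$ there is a metric $\rho'$ with $\ell_{\rho'}\circ f\ge\ell_\rho$ such that, for all Borel $X\subset\DD$,
$$\int_{f(X)}\rho'^2\le\int_XK_f\rho^2+\eta .$$
\item[(b)] If $f$ stretches a polygon differential $\psi$ by $K$ on $Y$, then there is a metric $\rho'$ with $\ell_{\rho'}\circ f\ge l_\psi$ such that, for all Borel $X\subset\DD$,
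$$\int_{f(X)}\rho'^2\le\frac1K\int_{X\cap Y}|\psi|+\int_{X\setminus Y}K_f|\psi|+\eta .$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho_1=(\rho\circ f^{-1})\|Df^{-1}\|$ in (a), and $\rho_1=|\nabla(y\circ f^{-1})|$ in (b). By a change of variables, $\rho_1$ satisfies the area bound with $\eta=0$. By Fuglede's theorem (cf. \cite[\S28]{Va}), for all curves $\gamma$ outside a family of modulus zero, the $\rho_1$-length of $\gamma$ is at least $\int_{f^{-1}(\gamma)}\rho|dz|$, respectively $\int_{f^{-1}(\gamma)}|dy|$. There is a metric $\rho_0$ of area at most $\eta$ in which all the exceptional curves have infinite length. Take $\rho'=\max(\rho_0,\rho_1)$.
\end{proof}

Part (a), applied to a $K$-quasiconformal $f$ and to its inverse, gives
\begin{equation}\label{eq:qi}
\frac{\La(\mu)}K\le\La(f_*\mu)\le K\La(\mu),\qquad \frac{H(\mu)}K\le H(f_*\mu)\le KH(\mu).
\end{equation}
It also shows that $H(f_*\mu)=H(\mu)$ if $f$ is conformal outside a compact set.

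\subsection{The Green operator}

\begin{theorem}\label{thm:green}
The operator $\GG_\mu$ is bounded if and only if $\La(\mu)<\infty$. It is compact if and only if $\La(\mu)<\infty$ and $H(\mu)=0$.
\end{theorem}

\begin{proof}
Let $\lambda=2/(1-|z|^2)$ and let $dA$ be the hyperbolic area, so that $\rho\mapsto\rho/\lambda$ is an isometry from $L^2(\DD)$ onto $L^2(dA)$. Consider the operators from $L^2(dA)$ to $L^2(\mu)$ given by
$$
Nu(g)=\int_{\dist(z,g)<1}u\,dA,\qquad Su(g)=\int_\DD u(z)\sech\dist(z,g)\,dA(z).
$$

\noindent{\bf Step 1}: {\it The kernels satisfy}
\begin{equation}\label{eq:kernels}
NN^*\le C\,\GG_\mu,\qquad 2\pi\,\GG_\mu\le SS^*.
\end{equation}
Let $g=(a,b)$ and $g'=(c,d)$ be leaves at distance $s>0$. The kernel of $NN^*$ is the area of the intersection of their $1$-neighborhoods. It is at most $2\sinh1$ times the length of the part of $g$ within distance $2$ of $g'$. This length is $0$ for $s\ge2$, and it is $2\operatorname{arcosh}(\sinh2/\sinh s)$ for $s<2$. The first inequality follows.

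Put $F_g(z)=\log\frac{z-a}{z-b}$. Then $|F_g'|=\lambda\sech\dist(\cdot,g)$, so the kernel of $SS^*$ is $\int_\DD|F_g'F_{g'}'|$. Expanding in power series,
$$
\mathrm{Re}\int_\DD F_g'\overline{F_{g'}'}=\pi\,\mathrm{Re}\sum_{k\ge1}\frac{(\bar a^k-\bar b^k)(c^k-d^k)}{k}=-\pi\log\frac{|a-c||b-d|}{|a-d||b-c|}.
$$
With (\ref{eq:L}) this gives the second inequality. When $s=0$, the kernels of $\GG_\mu$ and $SS^*$ are both infinite.

\vskip .1 cm
\noindent{\bf Step 2}: {\it Comparison with lengths.} The curves at signed distance $t\in(-1,1)$ from $g$ have the same endpoints as $g$. Averaging their $\rho$-lengths over $t$, we get
\begin{equation}\label{eq:upper}
\ell_\rho\le\tfrac12N(\rho/\lambda).
\end{equation}
For a lower bound, let $M_z$ be an automorphism of $\DD$ with $M_z(z)=0$. Given $0\le u\in L^2(dA)$, put
$$
\rho_u(w)=\int_\DD u(z)|M_z'(w)|\,dA(z)=\frac{\lambda(w)}2\int_\DD u(z)\sech^2\frac{\dist(z,w)}2\,dA(z).
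$$
In the upper half-plane $\sech^2(\dist(z,w)/2)=4\,\mathrm{Im}z\,\mathrm{Im}w/|z-\bar w|^2$. The integral of this kernel against $(\mathrm{Im}z)^{1/2}dA(z)$ is $4\pi^2(\mathrm{Im}w)^{1/2}$. By Schur's test, $\|\rho_u\|_2\le2\pi^2\|u\|$.

The $|M_z'|$-length of a curve from $I$ to $J$ is at least the Euclidean distance between $M_z(I)$ and $M_z(J)$. As the arcs shrink to $a$ and $b$, this distance increases to $|M_z(a)-M_z(b)|=2\sech\dist(z,g)$. Hence
\begin{equation}\label{eq:lower}
\ell_{\rho_u}\ge2Su .
\end{equation}

\noindent{\bf Step 3}: {\it Boundedness.} If $\La(\mu)<\infty$, then $S$ is bounded by (\ref{eq:lower}), and $\GG_\mu$ is bounded by (\ref{eq:kernels}). If $\GG_\mu$ is bounded, then $N$ is bounded by (\ref{eq:kernels}), and $\La(\mu)<\infty$ by (\ref{eq:upper}).

\vskip .1 cm
\noindent{\bf Step 4}: {\it Compactness.} Let $\GG_\mu$ be compact and let $\rho_j$ be degenerating with $\|\rho_j\|_2\le1$. The functions $v_j=N(\rho_j/\lambda)\ge0$ tend weakly to $0$, so
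$$
\|v_j\|_\mu^4\le\|N^*v_j\|^2\le C\langle\GG_\mu v_j,v_j\rangle_\mu\to0 .
$$
By (\ref{eq:upper}), $H(\mu)=0$.

Conversely, let $\La(\mu)<\infty$ and $H(\mu)=0$. For $z\in\DD_r$ we have $\sech\dist(z,g)\le C_r|g|$. By (\ref{eq:size}), the restriction of $S$ to functions supported in $\DD_r$ is a Hilbert--Schmidt operator. Now let $u_j\ge0$ be unit vectors vanishing on $\DD_{r_j}$, where $r_j\to1$. The metrics $\rho_{u_j}$ are degenerating, because $\sech^2(\dist(\cdot,0)/2)\in L^2(dA)$. So $\|Su_j\|_\mu\to0$ by (\ref{eq:lower}). Thus $S$ is a norm limit of compact operators. A positive kernel dominated by the kernel of a compact operator on $L^2$ defines a compact operator (cf. \cite{DF}). By (\ref{eq:kernels}), $\GG_\mu$ is compact.
\end{proof}

\section{The endpoints of Teichm\"uller rays}

Throughout this section $0<\La(\mu)<\infty$.

\subsection{The moduli problem at a fixed basepoint}

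\begin{theorem}\label{thm:exist}
Suppose that $H(\mu)<\La(\mu)$, or that the supremum defining $\La(\mu)$ is attained. Then $\mu=\La(\mu)\mu_\vp$ for some integrable holomorphic $\vp\ne0$.
\end{theorem}

We need two lemmas. The first says that the modulus measure can only gain mass in a limit.

\begin{lemma}\label{lem:usc}
Let integrable differentials $\psi_j$ converge locally uniformly to an integrable $\psi\ne0$. If $\liminf_j\mu_{\psi_j}(B_\al)\ge\mu(B_\al)$ for every class $\al$ of every $P_k$, then $\mu_\psi\ge\mu$.
\end{lemma}

\begin{proof}
Fix $\eps$. The Beltrami coefficients of the Teichm\"uller maps $T^j_\eps$ of $\psi_j$ converge almost everywhere to that of the map $T_\eps$ of $\psi$. So $T_\eps^j\to T_\eps$ uniformly on $\overline\DD$. By (\ref{eq:mono}),
$$
\eps\m T_\eps(B_\al)=\lim_j\eps\m T^j_\eps(B_\al)\ge\mu(B_\al).
$$
Let $\eps\to0$ and use Theorem \ref{thm:HS}.
\end{proof}

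The second lemma is essentially due to Strebel (cf. \cite[\S19.6]{Str}). We prove it in the form that we use.

\begin{lemma}\label{lem:positive}
If $\psi\ne0$ is holomorphic and integrable, then $\ell_{|\psi|^{1/2}}>0$ everywhere.
\end{lemma}

\begin{proof}
Otherwise there are curves $\gamma_j$ with $\psi$-lengths tending to $0$ which join two fixed arcs with disjoint closures. They eventually avoid every $\DD_r$. After passing to a subsequence, they all cross a fixed sector $\Sigma$ of $\DD$ from one bounding radius to the other. Almost every radius has finite $\psi$-length, so we may assume that these two do.

Choose a simple cross-cut $\gamma_j'\subset\gamma_j$ of $\Sigma$ joining the two radii. Let $\Omega_j$ be the component of $\Sigma\setminus\gamma_j'$ with $0$ on its boundary. Fix $z_0\in\Sigma$ with $\psi(z_0)\ne0$, and let $\Phi_j:\DD\to\Omega_j$ be conformal with $\Phi_j(0)=z_0$. Put $k_j=|\psi\circ\Phi_j|^{1/2}|\Phi_j'|$. Since $\partial\Omega_j$ is a rectifiable Jordan curve, $\Phi_j'$ is in the Hardy space $H^1$, and
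$$
2\pi\log k_j(0)\le\int_{S^1}\log k_j .
$$
The left side is bounded below by the Schwarz lemma. The arc $E_j=\Phi_j^{-1}(\gamma_j')$ has length bounded below, by monotonicity of harmonic measure. Also $\int_{E_j}k_j\to0$, so $\int_{E_j}\log k_j\to-\infty$ by Jensen's inequality. The integral of $\log k_j\le k_j$ over $S^1\setminus E_j$ is at most the $\psi$-length of the two radii. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}] We scale $\mu$ so that $\La(\mu)=1$.

\vskip .1 cm
\noindent{\bf Case 1}: $H(\mu)<1$. By (\ref{eq:phin}), the metrics $|\vp_n|^{1/2}$ are not degenerating. So a subsequence of $\vp_n$ converges locally uniformly to an integrable $\vp\ne0$. By (\ref{eq:phin}) and Lemma \ref{lem:usc}, $\mu=w\mu_\vp$ with $0\le w\le1$. Applying (\ref{eq:LA}) to $\rho=|\vp_n|^{1/2}$, we get
$$
\La_n=\|l_{\vp_n}\|_\mu^2\le\int_\DD\hat w|\vp_n| .
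$$
Thus $\int_\DD(1-\hat w)|\vp_n|\le1-\La_n\to0$. By Fatou's lemma $\hat w=1$ almost everywhere, so $\mu=\mu_\vp$.

\vskip .1 cm
\noindent{\bf Case 2}: $\|\ell_\rho\|_\mu=\|\rho\|_2=1$ for some $\rho$. Put $u_n=\ell_{\rho,n}$ and $\psi_n=\psi[u_n,n]$. By (\ref{eq:psi}) and (\ref{eq:psi2}),
$$
\|u_n\|_\mu^2\le\int_\DD\rho|\psi_n|^{1/2}\le\|\psi_n\|_1^{1/2}\le1 .
$$
The left side tends to $1$, so $|\psi_n|^{1/2}\to\rho$ in $L^2(\DD)$. A subsequence of $\psi_n$ converges locally uniformly to some $\vp$, and $\rho=|\vp|^{1/2}$ almost everywhere. The metric $\max(\rho,|\vp|^{1/2})$ has area $1$ and is also extremal. We start again with this metric in place of $\rho$. By Lemma \ref{lem:positive}, we now have $\ell_\rho>0$ everywhere.

The functions $u_n$ and $l_{\psi_n}$ lie in the unit ball of $L^2(\mu)$, and their inner product $\|\psi_n\|_1$ tends to $1$. Hence both converge to $\ell_\rho$ in $L^2(\mu)$. Along a subsequence, $u_n/l_{\psi_n}\to1$ almost everywhere, where $0/0$ is read as $0$. For every class $\al$ of every $P_k$, Fatou's lemma gives
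$$
\liminf_n\mu_{\psi_n}(B_\al)=\liminf_n\int_{B_\al}\frac{u_n}{l_{\psi_n}}\,d\mu\ge\mu(B_\al).
$$
So $\mu_\vp\ge\mu$ by Lemma \ref{lem:usc}. On the other hand, $\int\ell_\rho^2d\mu_\vp\le1=\int\ell_\rho^2d\mu$. Since $\ell_\rho>0$, we conclude that $\mu_\vp=\mu$.
\end{proof}

\subsection{The dependence on the basepoint}

For $h\in T(\DD)$ write $\La_h=\La(h_*\mu)$ and $H_h=H(h_*\mu)$. By (\ref{eq:qi}) both are continuous in $h$, and $H_h$ is either always zero or always positive.

\begin{theorem}\label{thm:base}
Let $U=\{h\in T(\DD):H_h<\La_h\}$.
\begin{itemize}
\item[(a)] $U$ is open and dense, and $[\mu]$ is visible from every point of $U$.
\item[(b)] Every point outside $U$ is a limit of points from which $[\mu]$ is not visible.
\item[(c)] $U=T(\DD)$ if and only if $H(\mu)=0$.
\end{itemize}
\end{theorem}

The proof uses deformations supported near $S^1$. The next two lemmas describe their effect on $H$ and on $\La$.

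\begin{lemma}\label{lem:bump}
Let $H(\mu)>0$, $K>1$ and $r<1$. There is a $K$-quasiconformal map $f$, conformal on $\DD_r$, with $H(f_*\mu)=KH(\mu)$.
\end{lemma}

\begin{lemma}\label{lem:far}
Let $[\mu]$ be visible from $id$, and let $K>1$ and $\eta>0$. There is $r<1$ such that every $K$-quasiconformal map $f$ which is conformal on $\DD_r$ satisfies
$$
\La(f_*\mu)\le\max\{\La(\mu),KH(\mu)\}+\eta .
$$
\end{lemma}

We first deduce the theorem from the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:base}]
(a) The set $U$ is open by continuity, and visibility follows from Theorem \ref{thm:exist}. For density it is enough, after replacing $\mu$ by $h_*\mu$, to approximate $id$. Let $K>1$. Choose $n$, and then $r$, so that
$$
\La_n>\frac{\La(\mu)}{\sqrt K},\qquad\frac1K+\int_{\DD\setminus\DD_r}|\vp_n|<\frac1{\sqrt K}.
$$
Let $f$ stretch $\vp_n$ by $K$ on $\DD_r$ and be conformal elsewhere. By Lemma \ref{lem:transplant}(b),
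$$
\La(f_*\mu)\ge\sqrt K\La_n>\La(\mu)\ge H(\mu)=H(f_*\mu).
$$
So $f$ represents a point of $U$ within distance $\frac12\log K$ of $id$.

(b) We may assume that the point is $id$, so $H(\mu)=\La(\mu)$. For any $K>1$ take $f$ from Lemma \ref{lem:bump} with $r=1/2$. Then $\La(f_*\mu)\ge K\La(\mu)$. Suppose that $[\mu]$ is visible from $f$. By Lemma \ref{lem:one}, $\La(f_*\mu)$ is attained by a metric $|\vp|^{1/2}$ with $\vp$ holomorphic and $\|\vp\|_1=1$. Lemma \ref{lem:transplant}(a) for $f^{-1}$ gives
$$
\La(f_*\mu)\le\La(\mu)\int_\DD K_{f^{-1}}|\vp|<K\La(\mu),
$$
because $K_{f^{-1}}=1$ on an open set. This is a contradiction. Since $K$ is arbitrarily close to $1$, (b) follows.

(c) If $H(\mu)=0$, then $U=T(\DD)$. Suppose that $H(\mu)>0$ and $U=T(\DD)$. Then $q(h)=\La_h/H_h$ is continuous, $q>1$, and $[\mu]$ is visible from every point.

Let $h_0=id$. Given $h_k$, apply Lemma \ref{lem:far} to $(h_k)_*\mu$ with $K=q(h_k)$ and $\eta=2^{-k}\La_{h_k}$. For the resulting $r$ take $f$ from Lemma \ref{lem:bump}, and put $h_{k+1}=f\circ h_k$. Then
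$$
H_{h_{k+1}}=\La_{h_k},\qquad \La_{h_{k+1}}\le(1+2^{-k})\La_{h_k}.
$$
So $q(h_{k+1})\le1+2^{-k}$. Since $d_T(h_k,h_{k+1})\le\frac12\log q(h_k)$, the sequence $h_k$ is Cauchy. Its limit has $q=1$, a contradiction.
\end{proof}

Both lemmas depend on the following fact.

\begin{lemma}\label{lem:null}
Let $v_j\ge0$ tend weakly to $0$ in $L^2(\mu)$, and let $\psi_j=\psi[v_j,n_j]$ for arbitrary $n_j$. Then $\psi_j\to0$ locally uniformly, and
$$
\limsup_j\|\psi_j\|_1\le H(\mu)\limsup_j\|v_j\|_\mu^2 .
$$
\end{lemma}

\begin{proof}
By (\ref{eq:psi2}) the norms $\|\psi_j\|_1$ are bounded, so the $\psi_j$ form a normal family. For $z,\zeta\in\overline\DD$, let $\delta_j(z,\zeta)$ be the total width of the vertical cross-cuts of $\psi_j$ which separate $z$ from $\zeta$. This function is symmetric and continuous. Near a regular point of $\psi_j$, the function $\delta_j(\cdot,\zeta)$ has the form $|x-x_0|+\mathrm{const}$ in a natural parameter. The zeros are removable, so $\delta_j$ is subharmonic in each variable. The Poisson kernel is at most $3$ on $\DD_{1/2}$. Hence, for $z,\zeta\in\DD_{1/2}$,
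$$
\delta_j(z,\zeta)\le9\int_{S^1}\int_{S^1}\delta_j(a,b)\frac{|da||db|}{4\pi^2}.
$$
A cross-cut with endpoints $p,q$ separates a proportion at most $|p-q|/2$ of the pairs $(a,b)$. If it joins the two sides of $\al$, then $|p-q|\le3|g|$ for every $g\in B_\al$, because the sides are equal and non-adjacent. Therefore
$$
\delta_j(z,\zeta)\le\frac{27}2\int|g|\,v_j(g)\,d\mu(g),
$$
and this tends to $0$ by (\ref{eq:size}). If a subsequence of $\psi_j$ had a non-zero limit $\psi$, then $\delta_j$ would have a positive limit on the pair of ends of a short horizontal arc of $\psi$ in $\DD_{1/2}$. Thus $\psi_j\to0$ locally uniformly.

For the inequality we may assume that $\|\psi_j\|_1$ is bounded away from $0$. The metrics $(|\psi_j|/\|\psi_j\|_1)^{1/2}$ are then degenerating, so $\|l_{\psi_j}\|_\mu^2\le(H(\mu)+o(1))\|\psi_j\|_1$. Combine this with $\|\psi_j\|_1\le\|v_j\|_\mu\|l_{\psi_j}\|_\mu$.
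\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bump}]
By a diagonal argument there are degenerating metrics $\rho_j$ with $\|\rho_j\|_2\le1$, and integers $n_j$, such that $u_j=\ell_{\rho_j,n_j}$ satisfies $\|u_j\|_\mu^2\to H(\mu)$. Since $N$ is bounded, (\ref{eq:upper}) shows that $u_j\to0$ weakly. By Lemma \ref{lem:null}, $\psi_j=\psi[u_j,n_j]$ tends to $0$ locally uniformly. By (\ref{eq:psi}),
$$
\|u_j\|_\mu^4\le\|\psi_j\|_1,\qquad \frac{\|l_{\psi_j}\|_\mu^2}{\|\psi_j\|_1}\ge\frac{\|\psi_j\|_1}{\|u_j\|_\mu^2}\ge\|u_j\|_\mu^2 .
$$
After normalizing, we have polygon differentials $\psi_j\to0$ with $\|\psi_j\|_1=1$ and $\liminf\|l_{\psi_j}\|_\mu^2\ge H(\mu)$.

Pass to a subsequence for which there are disjoint annuli $Y_j\subset\DD\setminus\DD_r$ with $\int_{Y_j}|\psi_j|\to1$. Let $f$ stretch $\psi_j$ by $K$ on $Y_j$ for every $j$, and let its Beltrami coefficient vanish elsewhere. Lemma \ref{lem:transplant}(b) gives degenerating metrics $\rho_j'$ with $\|\rho_j'\|_2^2\le1/K+o(1)$ and $\ell_{\rho_j'}\circ f\ge l_{\psi_j}$. So $H(f_*\mu)\ge KH(\mu)$. The opposite inequality is in (\ref{eq:qi}).
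\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:far}]
We may assume that $\mu=\mu_\vp$, so $\La(\mu)=1$. Write $H=H(\mu)$. Suppose that the conclusion fails for maps $f_j$ which are conformal on $\DD_{r_j}$, where $r_j\to1$. Lemma \ref{lem:transplant}(a) for $f_j^{-1}$ gives metrics $\rho_j$, and integers $n_j$, such that $u_j=\ell_{\rho_j,n_j}$ satisfies
\begin{equation}\label{eq:contra}
\|u_j\|_\mu^2>\max\{1,KH\}+\eta,\qquad\int_{\DD_{r_j}}\rho_j^2+\frac1K\int_{\DD\setminus\DD_{r_j}}\rho_j^2\le1+o(1).
\end{equation}
Along a subsequence, the area measures of $\rho_j$ converge weak* on $\overline\DD$. Let the limit have mass $a$ in $\DD$ and mass $b$ on $S^1$. By (\ref{eq:contra}), $a+b/K\le1$.

Let $\rho_j'$ be the restriction of $\rho_j$ to $\DD_{s_j}$, where $s_j\to1$ so slowly that $\limsup\|\rho_j'\|_2^2\le a$. The remainders $\rho_j''=\rho_j1_{\DD\setminus\DD_{s_j}}$ tend weakly to $0$, and hence so do the $V_\vp\rho_j''$. Almost everywhere,
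$$
u_j\le V_\vp\rho_j'+V_\vp\rho_j''.
$$
Fix $0<t<1$. Let $v_j$ equal $u_j$ where $V_\vp\rho_j''>tu_j$, and $0$ elsewhere. Then $0\le u_j-v_j\le V_\vp\rho_j'/(1-t)$, so
\begin{equation}\label{eq:inner}
\limsup\|u_j-v_j\|_\mu^2\le a/(1-t)^2 .
\end{equation}
Also $0\le v_j\le V_\vp\rho_j''/t$, so $v_j\to0$ weakly. Put $\psi_j=\psi[v_j,n_j]$. By (\ref{eq:psi}),
$$
\|v_j\|_\mu^2=\langle v_j,u_j\rangle_\mu\le\int_\DD\rho_j|\psi_j|^{1/2}.
$$
By Lemma \ref{lem:null}, the part of this integral over any fixed $\DD_s$ tends to $0$. Apply the Cauchy--Schwarz inequality to the rest, and let $s\to1$. With the second assertion of Lemma \ref{lem:null} this gives
$$
\limsup\|v_j\|_\mu^2\le\sqrt b\,\limsup\|\psi_j\|_1^{1/2}\le\sqrt{bH}\,\limsup\|v_j\|_\mu .
$$
So $\limsup\|v_j\|_\mu^2\le bH$. The functions $v_j$ and $u_j-v_j$ have disjoint supports. Adding (\ref{eq:inner}) and letting $t\to0$, we obtain
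$$
\limsup\|u_j\|_\mu^2\le a+bH\le\max\{1,KH\},
$$
which contradicts (\ref{eq:contra}).
\end{proof}

\section{The limits of general geodesic rays}

\subsection{The rate of convergence}

\begin{theorem}\label{thm:ray}
If $\La(\mu)=1$, then there is a geodesic ray $h_\eps$ from $id$ with $\eps h_\eps^*(\LL)\to\pi\mu$.
\end{theorem}

We begin by showing that no sequence can do better.

\begin{lemma}\label{lem:rate}
Let $f_j:\DD\to\DD$ be $K_j$-quasiconformal with $K_j\to\infty$, and let $f_j^*(\LL)/(\pi K_j)$ converge weak* to a measure $\mu$.
\begin{itemize}
\item[(a)] $\mu$ is a bounded measured lamination which vanishes on fans, and $\m f_j(B)/K_j\to\mu(B)$ for every box $B$.
\item[(b)] Fix $n$. For each $j$ there are disjoint domains $W_{\al,j}\subset\DD$, indexed by the classes $\al=\{I,J\}$ of $P_n$ with $m_\al>0$, with the following property. The domain $W_{\al,j}$ is conformally a rectangle of height $1$ and width $K_j(m_\al+o(1))$, whose open horizontal sides lie in $f_j(I)$ and $f_j(J)$.
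\item[(c)] $\La(\mu)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{eq:modL}), the interior of a box $B$ has measure at most $\liminf\m f_j(B)/K_j\le\m B$. Shrinking one side to a point shows that $\mu$ vanishes on fans. So every box has null boundary, and $\mu(B)=\lim\m f_j(B)/K_j\le\m B$. From $\m f_j(B)\m f_j(B^\perp)=1$ we get $\mu(B)\mu(B^\perp)=0$. Two crossing geodesics lie in the interiors of $B$ and $B^\perp$ for some $B$, so they cannot both be in the support.

(b) Let $B_\al'=[a,b]\times[c,d]$ be the smallest closed box which contains all the leaves in $B_\al$. By (a) it is non-degenerate and $\mu(B'_\al)=m_\al$. The leaves in $B_\al$ are linearly ordered, and the region between the geodesics $(b,c)$ and $(d,a)$ is an increasing union of regions between two such leaves. A leaf of another class cannot lie between two leaves of $B_\al$. So the regions for distinct classes are disjoint. This depends only on the cyclic order of the endpoints, which $f_j$ preserves.

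Let $W_{\al,j}$ be the region between the geodesics $(f_j(b),f_j(c))$ and $(f_j(d),f_j(a))$, and let $s'$ be the distance between them. In the upper half-plane this region is $\{1<|z|<e^{s'}\}$, which is conformally a rectangle of height $1$ and width $s'/\pi$. By (\ref{eq:L}), $s'=\LL(f_j(B_\al'))+O(1)=\pi K_j(m_\al+o(1))$.

(c) The preimages under $f_j$ of the vertical segments of $W_{\al,j}$ join $I$ to $J$. They form a family of modulus at least $m_\al-o(1)$. So the $\rho$-area of $f_j^{-1}(W_{\al,j})$ is at least $(m_\al-o(1))d_\rho(I,J)^2$. Summing over $\al$ and letting $j\to\infty$ gives $\|\ell_{\rho,n}\|_\mu^2\le\|\rho\|_2^2$. Let $n\to\infty$.
\end{proof}

\begin{corollary}\label{cor:path}
Let $h_\eps$ be a path with $h_1=id$ and $K(h_{\eps'}\circ h_\eps^{-1})\le\eps/\eps'$ for $\eps'\le\eps$. Then $\eps h_\eps^*(\LL)\to\pi\mu$, where $\mu$ is a measured lamination with $\La(\mu)\le1$ and $\mu(B)=\lim\eps\m h_\eps(B)$ for all boxes $B$.
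\end{corollary}

\begin{proof}
The quantity $\eps\m h_\eps(B)$ does not increase as $\eps$ decreases, so it has a limit. By (\ref{eq:modL}), the measures $\eps h_\eps^*(\LL)/\pi$ are locally bounded. By Lemma \ref{lem:rate}, all their weak* limit points agree on boxes and have the stated properties.
\end{proof}

To prove Theorem \ref{thm:ray} we take a limit of the Teichm\"uller rays of the $\vp_n$. The lamination of the limit path may be larger than $\mu$, and we then remove the excess.

\begin{proof}[Proof of Theorem \ref{thm:ray}]
Let $\sigma$ be a bounded measurable field of positive semidefinite symmetric $2\times2$ matrices on $\DD$. For a box $B=[a,b]\times[c,d]$ put
$$
C_\sigma(B)=\inf_u\int_\DD\langle\sigma\nabla u,\nabla u\rangle ,
$$
where $u\in W^{1,2}(\DD)\cap C(\overline\DD)$ equals $0$ on $[a,b]$ and $1$ on $[c,d]$. As an infimum of weak* continuous linear functionals, $C_\sigma(B)$ is homogeneous, superadditive and weak* upper semicontinuous in $\sigma$. It is also monotone, and therefore continuous along decreasing sequences. For a quasiconformal map $f$, the field $A_f=J_f(Df^{T}Df)^{-1}$ has determinant $1$ and satisfies $C_{A_f}(B)=\m f(B)$.

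\vskip .1 cm
\noindent{\bf Step 1}: {\it A field $\sigma$ with $0\le\sigma\le\mathrm{Id}$ and $\det\sigma=0$ defines a path.} Write $\sigma=e\,\tau\otimes\tau$, where $0\le e\le1$ and $\tau$ is a measurable unit vector field. Let $f^\sigma_\eps$ be the quasiconformal map with
$$
A_{f_\eps^\sigma}=\kappa\,\tau\otimes\tau+\kappa^{-1}\tau^\perp\otimes\tau^\perp,\qquad\kappa=\max\{1,e/\eps\}.
$$
These maps satisfy the hypothesis of Corollary \ref{cor:path}. Let $\mu_\sigma$ be the resulting lamination. Since
\begin{equation}\label{eq:sandwich}
\sigma\le\eps A_{f_\eps^\sigma}\le\sigma+\eps\,\mathrm{Id},
\end{equation}
we have $\mu_\sigma(B)=C_\sigma(B)$ for every box.

\vskip .1 cm
\noindent{\bf Step 2}: {\it There is such a field with $\mu_\sigma\ge\mu$.} Let $T^n_\eps$ be the Teichm\"uller maps of $\vp_n$. Along a subsequence of $n$, the maps $T^n_{1/k}$ converge uniformly to a quasiconformal map $f_k$ for every integer $k\ge1$. By (\ref{eq:mono}) and (\ref{eq:phin}), $\m f_k(B_\al)/k\ge\mu(B_\al)$ for all classes $\al$.

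We have $f_1=id$, and $f_{k'}\circ f_k^{-1}$ is $k'/k$-quasiconformal for $k'\ge k$. So the fields $A_{f_k}/k$ decrease to a field $\sigma\le\mathrm{Id}$ with $\det\sigma=0$. It satisfies $C_\sigma(B_\al)\ge\mu(B_\al)$, and therefore $\mu_\sigma\ge\mu$.

\vskip .1 cm
\noindent{\bf Step 3}: {\it There is a function $0\le\theta\le1$ with $\mu_{\theta\sigma}=\mu$.} Fix $n$ and apply Lemma \ref{lem:rate}(b) to the maps $f^\sigma_{1/j}$ and the lamination $\mu_\sigma$. Along a subsequence, the characteristic functions of the sets $(f^\sigma_{1/j})^{-1}(W_{\al,j})$ have weak* limits $\chi_\al\ge0$ with $\sum_\al\chi_\al\le1$.

Let $u$ be a competitor for $B_\al$. The Dirichlet integral of $u\circ(f^\sigma_{1/j})^{-1}$ over $W_{\al,j}$ is at least the width $j(\mu_\sigma(B_\al)+o(1))$. Dividing by $j$ and using (\ref{eq:sandwich}), we obtain
$$
C_{\chi_\al\sigma}(B_\al)\ge\mu_\sigma(B_\al).
$$
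Put $t_\al=\mu(B_\al)/\mu_\sigma(B_\al)\in[0,1]$ and $\theta_n=\sum t_\al\chi_\al$, the sum being over the classes of $P_n$ with $\mu_\sigma(B_\al)>0$. Then $1-\theta_n\ge\sum(1-t_\al)\chi_\al$. So for every class of $P_n$,
\begin{equation}\label{eq:split}
\mu_{\theta_n\sigma}(B_\al)\ge\mu(B_\al),\qquad\mu_{(1-\theta_n)\sigma}(B_\al)\ge\mu_\sigma(B_\al)-\mu(B_\al).
\end{equation}
All these measures vanish on fans, so (\ref{eq:split}) also holds for the classes of $P_k$ with $k\le n$.

Let $\theta$ be a weak* limit point of the $\theta_n$. By upper semicontinuity, (\ref{eq:split}) holds for $\theta$ and for all classes. By superadditivity, the sum of the two left sides is at most $\mu_\sigma(B_\al)$. So both inequalities are equalities, and $\mu_{\theta\sigma}=\mu$.

\vskip .1 cm
\noindent{\bf Step 4}: {\it The path $h_\eps=f_\eps^{\theta\sigma}|_{S^1}$ is a geodesic ray.} Suppose that $K(h_{\eps_0})=c/\eps_0$ with $c<1$. Then $K(h_\eps)\le c/\eps$ for all $\eps\le\eps_0$. Lemma \ref{lem:rate}(c) gives $\La(\mu/c)\le1$, which is false. Thus $K(h_\eps)=1/\eps$ for all $\eps$. By the triangle inequality, $K(h_{\eps'}\circ h_\eps^{-1})=\eps/\eps'$ for $\eps'\le\eps$.
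\end{proof}

\subsection{The proofs of Theorems 1, 2 and 3}\label{sec:proofs}

By Theorem \ref{thm:green}, condition (a) of Theorem 1 means that $\La(\mu)<\infty$. By (\ref{eq:qi}), this does not change when $\mu$ is replaced by $h_*\mu$. Theorem \ref{thm:base}(a) gives (a)$\Rightarrow$(c), the implication (c)$\Rightarrow$(b) is trivial, and Lemma \ref{lem:one} gives (b)$\Rightarrow$(a). Theorem \ref{thm:ray}, applied to $h_*\mu/\La(h_*\mu)$, gives (a)$\Rightarrow$(d). Taking the basepoint $id$ gives (d)$\Rightarrow$(e), and Lemma \ref{lem:rate}(c) gives (e)$\Rightarrow$(a). This proves Theorem 1.

By Theorem 1 and Theorem \ref{thm:base}, $[\mu]$ is visible from every point if and only if $\La(\mu)<\infty$ and $H(\mu)=0$. Together with Theorem \ref{thm:green}, this proves Theorem 2.

Theorem 3(a) follows from Lemma \ref{lem:one} and Theorem \ref{thm:exist}. Theorem 3(b) follows from Corollary \ref{cor:path} and Theorem \ref{thm:ray}. \qed

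\subsection{The strip, the chimney and other examples}\label{sec:examples}

If $\mu$ has an atom, then $\GG_\mu$ is unbounded. So the atomic limits found in \cite{HS3} for the strip and the chimney are visible from no point, and no sequence approaches them at a rate linear in the dilatation.

The vertical lamination $\nu_1$ of the strip is reached at the rate $1/\eps$ (cf. \cite[Theorem 1]{HS3}). By Theorem 1 it is the endpoint of Teichm\"uller rays from an open and dense set of basepoints. It is not visible from the strip itself. Indeed, by the uniqueness in Theorem \ref{thm:HS} the differential would be invariant under translations, and so it would not be integrable. Thus $\GG_{\nu_1}$ is bounded but not compact.

For a compact set $E\subset S^1$, let $\mathrm{cap}(E)$ be the reciprocal of the least energy of a probability measure on $E$ for the kernel $\log(4/|p-q|)$.

\begin{corollary}
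Suppose that all leaves of $\mu\ne0$ meet a compact subset of $\DD$. Let $\omega=\int(\delta_a+\delta_b)\,d\mu(a,b)$ be the distribution of their endpoints. Then $[\mu]$ is the endpoint of a Teichm\"uller ray if and only if there is $C$ with $\omega(E)\le C\,\mathrm{cap}(E)$ for all compact $E$. If $\omega(I)\le C|I|^s$ for some $s>0$ and all arcs $I$, then $[\mu]$ is visible from every point.
\end{corollary}

\begin{proof}
For leaves $(a,b)$ and $(c,d)$ as in (\ref{eq:L}), the numbers $|a-c|$ and $|b-d|$ are bounded below, and the distance between the leaves is bounded above. So the kernel of $\GG_\mu$ is comparable to $\sum\log(4/|p-q|)$, where $p\in\{a,b\}$ and $q\in\{c,d\}$. The latter is the kernel of $QLQ^*$, where $L$ is the logarithmic potential operator on $L^2(\omega)$ and $Qu(a,b)=u(a)+u(b)$.

The operator $Q:L^2(\omega)\to L^2(\mu)$ is bounded, and $Q^*Qu\ge u$ for $u\ge0$. So $\GG_\mu$ is bounded if and only if $L$ is. By the Maz'ya--Adams trace theorem (cf. \cite[\S7.2]{AH}), this is equivalent to the capacity condition. Under the last hypothesis $\GG_\mu$ is a Hilbert--Schmidt operator.
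\end{proof}

\begin{corollary}
The lift $\mu$ of a non-zero measured lamination on a closed hyperbolic surface is not the endpoint of any Teichm\"uller ray in $T(\DD)$.
\end{corollary}

\begin{proof}
We may assume that $\mu$ has no atoms. Take a transverse geodesic arc $J$ on the surface, of length less than $1$ and of transverse measure $m>0$, and fix a lift $J_0$. The first return map of oriented leaves to $J$ exchanges finitely many intervals, say $M$. So the oriented leaves through $J_0$ fall into at most $Mk$ groups, each of which makes its $k$-th return on a single lift of $J$. For a lift $J'$, let $c(J')$ be the measure of the leaves which cross both $J_0$ and $J'$. By the Cauchy--Schwarz inequality,
$$
\sum_{J'}c(J')^2\ge\sum_{k\ge1}\frac{m^2}{Mk}=\infty .
$$
Let $v$ be the characteristic function of the leaves through $J_0$. Then $N^*v\ge c(J')$ on the ball of radius $1/2$ about the midpoint of $J'$. These balls have bounded overlap, so $N^*v\notin L^2(dA)$. By (\ref{eq:kernels}), $\GG_\mu$ is unbounded.
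\end{proof}

\end{document}
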